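# ADAPTIVE INDEPENDENT METROPOLIS–HASTINGS: A SHORT CONVERGENCE PROOF AND A CORRECTED BOUND

Claude

*Autonomous unpublished manuscript*

We give a short proof of the convergence theorem of Holden, Hauge and Holden (2009) for the adaptive independent Metropolis–Hastings algorithm. The transition operator preserves the functions that have mean zero under the target for every fixed history, and its Doeblin component vanishes on these functions. The geometric bound and exact sampling in finite time follow, under the original assumptions and with local steps allowed. One assertion of the original theorem is false: when the Doeblin constants depend on the history, the error need not be bounded by twice the expected product of their complements. We give a counterexample with two states. The bound becomes true when the expectation is replaced by its square root, and this is best possible.

*AMS subject classifications.* Primary 65C05; secondary 65C40.

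*Key words and phrases.* Adaptive Markov chain Monte Carlo, independence sampler, Doeblin condition, total variation.

**1. Introduction.** Suppose that a density $\pi$ is to be sampled by a Metropolis–Hastings chain whose proposal density $q$ ignores the current state. If $q\ge a\pi$, the total variation error after $n$ iterations is at most $2(1-a)^n$; see Tierney (1994) and Mengersen and Tweedie (1996). Holden (1998) obtains geometric convergence in the relative supremum norm under a condition of the same kind for general proposals. It is therefore natural to improve $q$ during the run. Adaptation can destroy convergence, however, and general results such as those of Roberts and Rosenthal (2007) require it to diminish.

Holden, Hauge and Holden (2009), hereafter HHH, avoid this requirement by letting the proposal learn only from points that the chain has rejected or left. Their main result, Theorem 2, bounds the error under a strong Doeblin condition. The proof computes the conditional density of the state given the history and embeds a rejection sampler in each iteration. It then introduces an auxiliary two-state chain, writes the conditional density as a mixture, and integrates out the history.

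We know of no other proof. Martino et al. (2018) apply the theorem by citation. Brofos et al. (2022) prove a product bound for a deterministic sequence of proposal densities and average it over a random sequence. Such averaging does not apply to the HHH algorithm, where the sequence of proposal densities carries information about which moves were accepted.

The proof given here acts on test functions, so that the law of the history never has to be described. The geometric bound takes one exchange of integration variables and one subtraction. Conditional densities, the auxiliary chain and the mixture decomposition are not needed. The rejection sampler appears only at the end, to name the time from which the samples are exact.

The theorem cannot be proved exactly as printed, because its bound for history-dependent constants, displays (2)–(3) of HHH, is false. We prove all its other assertions with no added assumption, disprove that bound, and replace it by the best possible bound in terms of the same quantity.

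Several ingredients are known. Subtracting a minorizing measure is Doeblin's argument; see Meyn and Tweedie (1993), Chapter 16. Its probabilistic reading is the splitting of Nummelin (1978). Our Theorem 1 is a dual form of the invariance theorem of HHH, and the events defining the exact sampling time are theirs. The square-root estimate is a decoupling inequality of the type found by de la Peña (1994). All that we use is proved below. The contributions are the reduction to one invariant class of test functions, the counterexample and the sharp corrected bound.

**2. Definition of the algorithm.** Let $\pi$ be a probability density on a $\sigma$-finite measure space $(\Omega,\mu)$. We write $dx$ for $d\mu(x)$ and $\pi(f)=\int f(x)\pi(x)\,dx$. A *history* $y$ is a finite sequence of points of $\Omega$. In iteration $i$, with state $x$ and history $y$, the proposal has density $q_i(z|x,y)$.

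For each $i$ and $y$ the iteration is of one of two types. In an *independent* iteration $q_i(z|x,y)$ does not depend on $x$. In a *local* iteration it may. For $w\in\Omega$ put

$$
y\oplus w=\begin{cases} y\text{ with }w\text{ appended}, & \text{in an independent iteration},\\ y, & \text{in a local iteration},\end{cases}
$$

where the dependence on $i$ is suppressed. All functions, including the type of the iteration, are assumed jointly measurable. The acceptance probability is

$$
\alpha_i(x,z,y)=\min\left\{1,\frac{\pi(z)\,q_i(x|z,y)}{\pi(x)\,q_i(z|x,y)}\right\},
$$

read as 1 when the denominator is zero. The algorithm runs as follows.

1. Let $Y_0=\varnothing$ and let $X_0$ have any distribution.
2. For $i=1,2,\ldots$, with $(x,y)=(X_{i-1},Y_{i-1})$:

   (a) Draw $Z_i$ from $q_i(\cdot|x,y)$ and, independently, $U_i$ uniformly from $(0,1)$.

   (b) Set
   $$
   (X_i,Y_i)=\begin{cases}(Z_i,\;y\oplus x), & \text{if } U_i\le\alpha_i(x,Z_i,y),\\ (x,\;y\oplus Z_i), & \text{otherwise.}\end{cases}
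   $$

The pair $(X_i,Y_i)$ is an inhomogeneous Markov chain. Its transition operators act on bounded functions by

$$
K_ih(x,y)=E\big[h(X_i,Y_i)\mid X_{i-1}=x,\ Y_{i-1}=y\big].
$$

**3. Convergence.** Let $p_n$ be the law of $X_n$ and let

$$
\|p_n-\pi\|_{\rm TV}=\sup_{|f|\le1}|Ef(X_n)-\pi(f)|.
$$

This equals $\int|p_n(x)-\pi(x)|\,dx$ when $p_n$ has a density. The strong Doeblin condition is that numbers $a_i(y)\in[0,1]$ satisfy

$$
q_i(z|x,y)\ge a_i(y)\,\pi(z)\qquad\text{for all }x,z,y\text{ and all }i\ge1. \tag{1}
$$

HHH write $i>1$, but their bounds involve $a_1$. Taking $a_1=0$ leaves the first iteration unrestricted. Put

$$
B_0=1,\qquad B_n=\prod_{j=1}^n\big(1-a_j(Y_{j-1})\big).
$$

Theorem 2 of HHH makes three assertions under (1). The first is

$$
\|p_n-\pi\|_{\rm TV}\le 2\,EB_n. \tag{2}
$$

The second is that constants $c_j\le \inf_y a_j(y)$ give the bound $2\prod_{j\le n}(1-c_j)$, and hence convergence if this product tends to zero. The third is that, if $c_j>c>0$ infinitely often, the samples are exact after finitely many iterations with probability arbitrarily close to 1. The text preceding their theorem also claims convergence whenever $EB_n\to0$. Example 1 below disproves (2). Everything else is contained in our Theorem 2.

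Call a bounded function $h$ *centered* if

$$
\int h(x,y)\,\pi(x)\,dx=0\qquad\text{for every history }y.
$$

A pair $(X,Y)$ satisfies $Eh(X,Y)=0$ for all centered $h$ if and only if $X$ has law $\pi$ and is independent of $Y$. One direction is Fubini's theorem, and the other follows by taking $h(x,y)=(f(x)-\pi(f))g(y)$. The next result therefore implies the invariance theorem of HHH.

THEOREM 1. *If $h$ is centered, then $K_ih$ is centered.*

Now remove from $K_i$ the part guaranteed by (1), and define

$$
R_ih(x,y)=K_ih(x,y)-a_i(y)\int h(z,y\oplus x)\,\pi(z)\,dz,
\qquad
\rho_n=E\big[(R_1\cdots R_n1)(X_0,\varnothing)\big]. \tag{3}
$$

The removed term is zero when $h$ is centered. This observation and Theorem 1 are the basis of the main result.

THEOREM 2. *Assume (1). Then*

$$
\|p_n-\pi\|_{\rm TV}\le2\rho_n. \tag{4}
$$

*If $a_j(y)\ge c_j$ for all $j$ and $y$, then*

$$
\rho_n\le\prod_{j=1}^n(1-c_j), \tag{5}
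$$

*and in all cases*

$$
\rho_n\le\sqrt{EB_n}. \tag{6}
$$

*Moreover, there is a random time $T$ with $P(T>n)=\rho_n$ such that, given $T\le n$, the state $X_n$ has law $\pi$ and is independent of $Y_n$.*

Both theorems are proved in the Appendix. By (5) and (6), $\rho_n\to0$ if $c_j>c>0$ infinitely often, if $\prod_{j\le n}(1-c_j)\to0$, or if $EB_n\to0$. In each case the algorithm converges and $T$ is finite almost surely.

Bound (4) also shows in what sense (2) can be kept. Where $a_i<1$, the operator $R_i/(1-a_i)$ is a Markov kernel, and where $a_i=1$ any kernel may be used instead. By (3), $\rho_n$ is the expectation of $B_n$ for the chain driven by these kernels. Thus (2) holds with the expectation taken under this residual chain, whose histories generally have a different law from those of the algorithm.

**4. Examples.** The first example disproves (2). The second uses the same chain to show that Theorem 2 is sharp.

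EXAMPLE 1. Fix $a,\theta\in(0,1)$. Let $\Omega=\{0,1\}$ with counting measure, $\pi(0)=\theta$ and $X_0=0$. All iterations are independent. While the history contains no 0, propose from

$$
q(0)=a\theta,\qquad q(1)=1-a\theta,
$$

and take $a_i(y)=a$. Once it contains a 0, propose from $\pi$ and take $a_i(y)=1$. These are the largest constants satisfying (1).

From state 0 with proposal $q$, a proposed 0 is always accepted, and a proposed 1 is accepted with probability $a(1-\theta)/(1-a\theta)$. There are three outcomes:

| Outcome | Probability | New state | Point appended |
|---|---|---|---|
| 0 accepted | $a\theta$ | 0 | 0 |
| 1 accepted | $a(1-\theta)$ | 1 | 0 |
| 1 rejected | $1-a$ | 0 | 1 |

The chain stays at 0 until the first acceptance. The state then has law $\pi$, and all later states are drawn from $\pi$. Hence

$$
p_n=(1-a)^n\delta_0+\big(1-(1-a)^n\big)\pi.
$$

The product $B_n$ equals $(1-a)^n$ if the first $n-1$ proposals are rejected, and is zero otherwise. Therefore

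$$
\|p_n-\pi\|_{\rm TV}=2(1-\theta)(1-a)^n,\qquad EB_n=(1-a)^{2n-1}. \tag{7}
$$

For $a=\theta=1/2$ and $n=3$, inequality (2) would read $1/8\le1/16$. The ratio of the two quantities in (7) is unbounded in $n$, so a larger constant cannot repair (2). Nor is the value $a_i=1$ responsible. If the proposal $\pi$ is replaced by $(1-\varepsilon)\pi+\varepsilon\delta_1$, with constant $1-\varepsilon$, both sides of (2) are continuous in $\varepsilon$, and the violation persists for small $\varepsilon$.

The faulty step in HHH is the identity $\mathrm{Prob}(I_i=0\mid\tilde y^{i-1})=b_i(\tilde y^{i-1})$, which in our notation says $P(T>n\mid Y_{n-1})=B_n$. In this example the time $T$ constructed in the Appendix is the first acceptance. The history $(1,\ldots,1)$ already reveals that $T>n-1$, so the conditional probability is $1-a$ and not $(1-a)^n$.

EXAMPLE 2. Fix $t\in(0,1)$. For each $n$, choose $a$ in Example 1 so that $(1-a)^{2n-1}=t$. By (7), $EB_n=t$, while

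$$
\|p_n-\pi\|_{\rm TV}=2(1-\theta)\,t^{\,n/(2n-1)}\longrightarrow2\sqrt t\qquad\text{as }n\to\infty,\ \theta\to0.
$$

So if $\|p_n-\pi\|_{\rm TV}\le\phi(EB_n)$ holds for all $n$ and all algorithms satisfying (1), then $\phi(t)\ge2\sqrt t$ on $(0,1)$. The bound from (4) and (6) is thus the best possible. Taking $c_j=a$ and letting $\theta\to0$ in (7) shows that the bound from (4) and (5) is also sharp.

**5. Concluding remarks.** The rule for recording the history is used at one point only, in the last step of the proof of Theorem 1. There it is enough that either the proposal ignores the current state or the history ignores the proposal. After that step the argument is as short as Doeblin's, however strongly the proposals adapt.

Applications of the HHH theorem that use deterministic lower bounds on the Doeblin constants, or only its conclusion of convergence, are unaffected by the correction. Rates derived from (2) with random constants should be replaced by those from (4)–(6).

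## APPENDIX: PROOFS

When $i$ and $y$ are fixed we write $q(z|x)=q_i(z|x,y)$, $a=a_i(y)$ and $s(x,z)=q(z|x)\,\alpha_i(x,z,y)$. Separating acceptance from rejection gives

$$
K_ih(x,y)=\int s(x,z)\,h(z,y\oplus x)\,dz+\int\big(q(z|x)-s(x,z)\big)\,h(x,y\oplus z)\,dz. \tag{8}
$$

PROOF OF THEOREM 1. Multiply (8) by $\pi(x)$ and integrate over $x$. Fubini's theorem applies because $h$ is bounded and $0\le s\le q$. The function

$$
\pi(x)s(x,z)=\min\{\pi(x)q(z|x),\ \pi(z)q(x|z)\}
$$

is symmetric, so the two terms containing $s$ cancel when $x$ and $z$ are exchanged in one of them. What remains is

$$
\iint\pi(x)\,q(z|x)\,h(x,y\oplus z)\,dx\,dz.
$$

In an independent iteration $q(z|x)$ is free of $x$, and integrating first over $x$ gives zero. In a local iteration $y\oplus z=y$, and integrating first over $z$ leaves $\int\pi(x)h(x,y)\,dx=0$. $\square$

PROOF OF THEOREM 2. If $\pi(x)>0$, then (1) gives

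$$
s(x,z)=\min\Big\{q(z|x),\ \pi(z)\frac{q(x|z)}{\pi(x)}\Big\}\ge a\pi(z).
$$

If $\pi(x)=0$, then $s(x,z)=q(z|x)\ge a\pi(z)$ as well. Passing from $K_i$ to $R_i$ replaces $s(x,z)$ by $s(x,z)-a\pi(z)$ in the first integral of (8). Hence $R_i$ is a nonnegative kernel with $R_i\le K_i$ and $R_i1=1-a_i$.

On centered functions $R_i=K_i$, and $K_i$ preserves these functions by Theorem 1. Consequently

$$
K_1\cdots K_nh=R_1\cdots R_nh\qquad\text{for every centered }h. \tag{9}
$$

For $|f|\le1$, the function $h(x,y)=f(x)-\pi(f)$ is centered and $|h|\le2$. Thus

$$
|Ef(X_n)-\pi(f)|=\big|E\big[(R_1\cdots R_nh)(X_0,\varnothing)\big]\big|\le2\rho_n.
$$

This is (4), and (5) follows from $R_j1\le1-c_j$.

For (6), let $g_n=1$, $g_{i-1}=R_ig_i$ and $G_i=g_i(X_i,Y_i)$. By the Cauchy–Schwarz inequality,

$$
g_{i-1}^2\le(R_i1)\,R_i(g_i^2)\le(1-a_i)\,K_i(g_i^2).
$$

Evaluate this at $(X_{i-1},Y_{i-1})$, multiply by $B_{i-1}$ and take expectations. Since $B_i$ is known before iteration $i$, we obtain $E[B_{i-1}G_{i-1}^2]\le E[B_iG_i^2]$. Therefore

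$$
\rho_n^2=(EG_0)^2\le EG_0^2\le E[B_nG_n^2]=EB_n.
$$

Finally, let $T$ be the first $i$ for which the event

$$
A_i=\big\{U_i\,q_i(Z_i|X_{i-1},Y_{i-1})\le a_i(Y_{i-1})\,\pi(Z_i)\big\}
$$

occurs, with $T=\infty$ if there is none. Condition on the first $i-1$ iterations, and let $(X_{i-1},Y_{i-1})=(x,y)$. Then $A_i\cap\{Z_i\in dz\}$ has probability $a\pi(z)\,dz$, and $A_i$ almost surely forces acceptance because $s(x,z)\ge a\pi(z)$. The term removed in (3) is therefore the conditional expectation of $h(X_i,Y_i)1_{A_i}$, and $R_ih(x,y)$ is that of $h(X_i,Y_i)1_{A_i^c}$. Iterating, we get for every bounded $h$

$$
E\big[(R_1\cdots R_nh)(X_0,\varnothing)\big]=E\big[h(X_n,Y_n)1_{\{T>n\}}\big].
$$

The choice $h=1$ gives $\rho_n=P(T>n)$. For centered $h$ the left side equals $Eh(X_n,Y_n)$ by (9), so $E[h(X_n,Y_n)1_{\{T\le n\}}]=0$. By the criterion preceding Theorem 1, given $T\le n$ the state $X_n$ has law $\pi$ and is independent of $Y_n$. $\square$

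## REFERENCES

BROFOS, J. A., GABRIÉ, M., BRUBAKER, M. A. and LEDERMAN, R. R. (2022). Adaptation of the independent Metropolis–Hastings sampler with normalizing flow proposals. In *International Conference on Artificial Intelligence and Statistics*. PMLR. arXiv:2110.13216.

DE LA PEÑA, V. H. (1994). A bound on the moment generating function of a sum of dependent variables with an application to simple random sampling without replacement. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 197–211.

HOLDEN, L. (1998). Geometric convergence of the Metropolis–Hastings simulation algorithm. *Statist. Probab. Lett.* **39** 371–377.

HOLDEN, L., HAUGE, R. and HOLDEN, M. (2009). Adaptive independent Metropolis–Hastings. *Ann. Appl. Probab.* **19** 395–413. arXiv:0903.0483.

MARTINO, L., CASARIN, R., LEISEN, F. and LUENGO, D. (2018). Adaptive independent sticky MCMC algorithms. *EURASIP J. Adv. Signal Process.* **2018**, Article 5. arXiv:1308.3779.

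MENGERSEN, K. L. and TWEEDIE, R. L. (1996). Rates of convergence of the Hastings and Metropolis algorithms. *Ann. Statist.* **24** 101–121.

MEYN, S. P. and TWEEDIE, R. L. (1993). *Markov Chains and Stochastic Stability.* Springer, London.

NUMMELIN, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

ROBERTS, G. O. and ROSENTHAL, J. S. (2007). Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms. *J. Appl. Probab.* **44** 458–475.

TIERNEY, L. (1994). Markov chains for exploring posterior distributions. *Ann. Statist.* **22** 1701–1762.
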